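\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\title{Homogeneous sets, triangle-free graphs, and the optimal Erd\H{o}s--Hajnal function of the bull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
Chudnovsky and Safra showed that an $n$-vertex bull-free graph has a clique or an independent set of size $n^{1/4}$, and a perfect induced subgraph of order $n^{1/2}$. Both bounds are a factor of order $\sqrt{\ln n}$ below the best known constructions. We close these gaps by proving that every $n$-vertex bull-free graph $G$
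\begin{enumerate}
\item[(i)] satisfies $n\leq(1/16+o(1))\,\alpha^2\omega^2/(\ln\alpha\ln\omega)$ as $\alpha=\alpha(G)$ and $\omega=\omega(G)$ tend to infinity,
\item[(ii)] has a clique or an independent set of size $(1-o(1))\,n^{1/4}\sqrt{\ln n}$, and
\item[(iii)] has a perfect induced subgraph of order $(1-o(1))\sqrt{2n\ln n}$.
\end{enumerate}
Each bound is tight up to a constant factor, and none of the leading constants can be improved without improving the constant in Shearer's upper bound on the Ramsey number $R(3,t)$. As a consequence, the largest cochromatic number of an $n$-vertex bull-free graph is $\Theta(n^{3/4}/\sqrt{\ln n})$.
\end{abstract}

\section{Introduction}

Forbidding an induced subgraph forces much larger cliques or independent sets than Ramsey's theorem guarantees. Erd\H{o}s and Hajnal~\cite{EH} discovered this and conjectured that the gain is always polynomial (see the survey of Chudnovsky~\cite{Csurvey} for background). Even where a polynomial bound is available, the true order of growth is rarely known. We determine it for the bull, the graph that consists of a triangle and two disjoint pendant edges. Our proof rests on weighted inequalities that contain a logarithmic gain and still pass through homogeneous sets without any loss.

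The rest of this section presents the problem, our results, and our notation. Section~2 collects the theorems that we quote and draws two consequences from them. In Section~3, we reduce prime bull-free graphs to triangle-free graphs. We apply this reduction to cliques and independent sets in Section~4, and to perfect induced subgraphs in Section~5.

\subsection{Motivation and contribution}

A graph is \emph{$H$-free} if it has no induced copy of $H$. Write $\alpha(G)$, $\omega(G)$, and $\pi(G)$ for the largest order of an independent set, a clique, and a perfect induced subgraph of $G$, respectively. The \emph{optimal Erd\H{o}s--Hajnal function} of $H$ is
$$h_H(n)=\min\bigl\{\max\{\alpha(G),\omega(G)\}: G\text{ is $H$-free and has $n$ vertices}\bigr\}.$$
The conjecture of Erd\H{o}s and Hajnal asks for a bound $h_H(n)\geq n^{\varepsilon}$ with $\varepsilon=\varepsilon(H)>0$. Alon, Pach, and Solymosi~\cite{APS} reduced it to prime graphs $H$. Among the prime graphs with at least five vertices, such a bound has been proved, for instance, for
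\begin{itemize}
\item the bull (cf.\,\cite{CS}),
\item the cycle $C_5$ (cf.\,\cite{CSSS}),
\item the path $P_5$ (cf.\,\cite{NSS}), and recently all longer paths (cf.\,\cite{HZZ,N}).
\end{itemize}
As far as we know, the order of magnitude of $h_H$ has not been determined for any prime graph $H$ with more than four vertices.

The bull comes closest. Chudnovsky and Safra~\cite{CS} proved that every $n$-vertex bull-free graph $G$ satisfies
\begin{equation}\label{eq_CS}
n\leq\pi(G)^2\leq\alpha(G)^2\omega(G)^2,\qquad\text{and so}\qquad h_{bull}(n)\geq n^{1/4}.
\end{equation}
We are not aware of any later improvement. The known constructions come from triangle-free graphs, all of which are bull-free. Let $r(t)=R(3,t+1)-1$ be the largest order of a triangle-free graph with independence number at most $t$. Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} and Kim~\cite{Kim} showed that $r(t)\in\Theta(t^2/\ln t)$. More precisely,
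\begin{equation}\label{eq_ramsey}
\left(\frac12-o(1)\right)\frac{t^2}{\ln t}\leq r(t)\leq(1+o(1))\frac{t^2}{\ln t},
\end{equation}
where the upper bound is due to Shearer~\cite{Sh} and the lower bound to Hefty, Horn, King, and Pfender~\cite{HHKP}. Substituting the complement of an extremal triangle-free graph for every vertex of another one gives $h_{bull}(n)\in\mathcal{O}(n^{1/4}\sqrt{\ln n})$ (cf.\,\cite[Section~2]{Csurvey}). This settles the exponent but leaves a gap of order $\sqrt{\ln n}$.

We show that the construction has the correct order, also off the diagonal and for perfect induced subgraphs. Let $n^\star(a,b)$ be the largest order of a bull-free graph $G$ with $\alpha(G)\leq a$ and $\omega(G)\leq b$, and let $p(n)$ be the smallest value of $\pi(G)$ over all $n$-vertex bull-free graphs $G$.

\begin{theorem}\label{thm_main}
The following statements hold.
\begin{enumerate}[\rm (i)]
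\item We have $n^\star(a,b)\in\Theta\bigl(a^2b^2/(\ln a\ln b)\bigr)$ uniformly for all integers $a,b\geq2$. As $\min\{a,b\}\to\infty$,
$$\left(\frac1{64}-o(1)\right)\frac{a^2b^2}{\ln a\ln b}\leq n^\star(a,b)\leq\left(\frac1{16}+o(1)\right)\frac{a^2b^2}{\ln a\ln b}.$$
\item $(1-o(1))\,n^{1/4}\sqrt{\ln n}\leq h_{bull}(n)\leq(\sqrt2+o(1))\,n^{1/4}\sqrt{\ln n}$.
\item $(\sqrt2-o(1))\sqrt{n\ln n}\leq p(n)\leq(2+o(1))\sqrt{n\ln n}$.
\end{enumerate}
\end{theorem}

The new bounds are the upper bound in (i) and the lower bounds in (ii) and (iii). We do not determine the leading constants, but the only obstacle is the gap in~\eqref{eq_ramsey}. Indeed, the constructions in Sections~4 and~5 give
\begin{equation}\label{eq_constructions}
n^\star(2t,2t)\geq r(t)^2,\qquad h_{bull}\bigl(r(t)^2\bigr)\leq2t,\qquad\text{and}\qquad p\bigl(r(t)\bigr)\leq2t.
\end{equation}
Thus, improving any of the three new constants would improve the constant in Shearer's bound. If Shearer's bound is asymptotically tight, then so are all three of ours.

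A bull-free graph may be built from many nested substitutions, so an induction cannot afford to lose a constant factor at a homogeneous set. We therefore prove weighted inequalities whose right-hand side is exactly~$1$. For $\beta\geq1$ and $0<c\leq1/4$, define $\varphi_{\beta,c}\colon(0,1]\to(0,1]$ by
$$\varphi_{\beta,c}(t)=t^2\cdot\min\bigl\{t^{-c},\,1+\beta\ln(1/t)\bigr\}.$$

\begin{theorem}\label{thm_weighted}
For each $\beta\in[1,4)$, there is some $c\in(0,1/4]$ such that $\varphi=\varphi_{\beta,c}$ has the following properties for every bull-free graph $G$ and all functions $x,y,z\colon V(G)\to(0,1]$.
\begin{enumerate}[\rm (i)]
\item If $x$ sums to at most $1$ on each independent set and $y$ sums to at most $1$ on each clique, then
$$\sum_{v\in V(G)}\varphi(x(v))\,\varphi(y(v))\leq1.$$
\item If $z$ sums to at most $1$ on each perfect induced subgraph, then
$$\sum_{v\in V(G)}\varphi(z(v))\leq1.$$
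\end{enumerate}
\end{theorem}

With $t^2$ in place of $\varphi(t)$, part (ii) is the theorem of Chudnovsky and Safra~\cite{CS} that bull-free graphs are \emph{narrow}, from which they obtain~\eqref{eq_CS}. The use of weights to handle substitution is theirs, and so is the induction step that deletes a heaviest vertex together with its neighbours or its non-neighbours. That step alone gives no logarithmic gain. We use it only when some vertex is heavy, in which case it has room to spare. When all vertices are light, we show that, up to complementation and a set of negligible weight, a prime bull-free graph consists of perfect pieces arranged along a triangle-free graph. The logarithm then comes from the weighted form of Shearer's bound due to Martinsson and Steiner~\cite{MS}.

The \emph{cochromatic number} of a graph is the least number of cliques and independent sets that cover its vertices. Theorem~\ref{thm_main} has the following consequence.

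\begin{cor}\label{cor_cover}
The largest cochromatic number of an $n$-vertex bull-free graph is $\Theta(n^{3/4}/\sqrt{\ln n})$. The largest number of perfect induced subgraphs needed to cover the vertices of such a graph is $\Theta(\sqrt{n/\ln n})$.
\end{cor}

\subsection{Notation and terminology}

All graphs are finite and simple, and $\bar G$ is the complement of $G$. The bull is self-complementary, so $G$ is bull-free if and only if $\bar G$ is. For $v\in V(G)$, we write $N(v)$ for the set of neighbours of $v$ and $M(v)$ for $V(G)\setminus(N(v)\cup\{v\})$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, \emph{anti-complete} if none is, and \emph{mixed} if they are neither complete nor anti-complete.

A set $S$ with $1<|S|<|V(G)|$ is \emph{homogeneous} if each vertex outside $S$ is complete or anti-complete to $S$. A graph without homogeneous sets is \emph{prime}. To \emph{substitute} a graph $F$ for a vertex $v$ means to replace $v$ by a copy of $F$ that is complete to $N(v)$ and anti-complete to $M(v)$.

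A graph is \emph{perfect} if chromatic number and clique number agree on all of its induced subgraphs. We call $S\subseteq V(G)$ \emph{perfect} if $S$ is empty or $G[S]$ is perfect, and we call $G$ \emph{locally perfect} if $N(v)$ is perfect for each vertex $v$.

A \emph{weight function} is a map $w\colon V(G)\to(0,\infty)$. For $S\subseteq V(G)$, let $w(S)=\sum_{v\in S}w(v)$, and let $\alpha_w(S)$, $\omega_w(S)$, and $\pi_w(S)$ be the largest weight of an independent set, a clique, and a perfect set contained in $S$, respectively. In these expressions we write $G$ for $V(G)$. The weight of a family of disjoint sets is the weight of its union.

A family $\cP$ of pairwise disjoint non-empty perfect sets is \emph{tidy} if each member is mixed to at most one other member. Its \emph{contact graph} $H(\cP)$ has vertex set $\cP$, and two members are adjacent unless they are anti-complete.

A \emph{trigraph} $T$ is a finite vertex set in which each pair is declared a \emph{strong edge}, a \emph{strong non-edge}, or \emph{switchable}. Its complement is obtained by exchanging strong edges and strong non-edges. A vertex $v$ is \emph{strongly complete} (\emph{strongly anti-complete}) to a set $S$ if it forms a strong edge (a strong non-edge) with each vertex of $S$. The trigraph $T$ is \emph{monogamous} if its switchable pairs are pairwise disjoint. It is \emph{bull-free} if every graph obtained by turning each switchable pair into an edge or a non-edge is bull-free.

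\section{Preliminaries}

We start with two facts on perfect graphs, which we shall use without further reference.

\begin{theorem}[Lov\'asz~\cite{L}]\label{thm_lovasz}
The complement of a perfect graph is perfect, and so is every graph obtained by substituting a perfect graph for a vertex of a perfect graph.
\end{theorem}

In particular, the union of two perfect sets that are complete or anti-complete to each other is perfect. The next consequence is well known.

\begin{lemma}\label{lemma_perfect}
If $S$ is a perfect set and $x,y$ are weight functions, then
$$\sum_{v\in S}x(v)y(v)\leq\alpha_x(S)\,\omega_y(S).$$
\end{lemma}
\begin{proof}
By continuity and scaling, we may assume that $y$ is integral. Substituting a clique of size $y(v)$ for each vertex $v$ of $G[S]$ gives a perfect graph with clique number $\omega_y(S)$. An optimal colouring of it yields $\omega_y(S)$ independent subsets of $S$ that cover each $v\in S$ exactly $y(v)$ times. Summing $x$ over these sets proves the inequality.
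\end{proof}

We need two structural results on bull-free graphs. The first combines statements 1.4 and 4.3 of~\cite{CS}.

\begin{theorem}[Chudnovsky and Safra~\cite{CS}]\label{thm_CS}
If $v$ is a vertex of a prime bull-free graph, then $N(v)$ or $M(v)$ is perfect.
\end{theorem}

The second is Chudnovsky's decomposition theorem. We take it from Section~2 of Thomass\'e, Trotignon, and Vu\v{s}kovi\'c~\cite{TTV}, and omit some details that we do not use. In their terms, (a)--(c) cover the basic classes, and (e) covers small and proper homogeneous pairs.

\begin{theorem}[Chudnovsky~\cite{Cbull}, see~\cite{TTV}]\label{thm_decomposition}
Every bull-free monogamous trigraph $T$ satisfies one of the following.
\begin{enumerate}[\rm (a)]
\item $T$ has at most eight vertices.
\item $V(T)$ has a partition into possibly empty sets $X,K_1,\ldots,K_t$ such that any three vertices of $X$ span a strong non-edge, all pairs inside a set $K_i$ are strong edges, and all pairs between distinct sets $K_i$ and $K_j$ are strong non-edges.
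\item The complement of $T$ satisfies {\rm (b)}.
\item There is a set $A$ with $1<|A|<|V(T)|$ such that each vertex outside $A$ is strongly complete or strongly anti-complete to $A$.
\item There are disjoint non-empty sets $A,B$ with $|A\cup B|\geq3$ such that each vertex outside $A\cup B$ is strongly complete or strongly anti-complete to $A$, and likewise to $B$. Moreover, either $|A\cup B|\leq6$, or each of $A$ and $B$ has a strongly complete vertex outside $A\cup B$.
\end{enumerate}
\end{theorem}

Let $f\colon[0,\infty)\to(0,1]$ be the continuous extension of $s\mapsto(1-s+s\ln s)/(s-1)^2$. This is Shearer's function. It is decreasing, and $f(s)=(1+o(1))(\ln s)/s$ as $s\to\infty$.

\begin{theorem}[{Martinsson and Steiner~\cite[Theorem~2.1]{MS}}]\label{thm_MS}
If $H$ is a triangle-free graph with a weight function $w$, then there is a random independent set of $H$ that contains each vertex $v$ with probability at least $f\bigl(w(N(v))/w(v)\bigr)$.
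\end{theorem}

We apply this theorem in the following form. It is the only place where $\beta<4$ is needed.

\begin{lemma}\label{lemma_shearer}
For each $\beta\in[1,4)$, there are constants $\gamma,\eta\in(0,1)$ and $K>0$ such that every triangle-free graph $H$ with a weight function $w$ and $\alpha_w(H)\leq1$ satisfies
$$\sum_{v:\,w(v)\leq\eta}\frac{w(v)^2}{4}\left(1+\beta\ln\frac{2}{w(v)}\right)\leq\gamma\qquad\text{and}\qquad\sum_{v:\,w(v)>\eta}w(v)\leq K.$$
\end{lemma}
\begin{proof}
Neighbourhoods in $H$ are independent, so $w(N(v))\leq1$ for each $v$. The random independent set of Theorem~\ref{thm_MS} has expected weight at most $1$, and $f$ is decreasing. Hence,
\begin{equation}\label{eq_shearer}
\sum_{v\in V(H)}w(v)\,f\bigl(1/w(v)\bigr)\leq1.
\end{equation}
Fix $\gamma\in(\beta/4,1)$. As $t\to0$, the ratio of $(t^2/4)(1+\beta\ln(2/t))$ to $t\,f(1/t)$ tends to $\beta/4$. We choose $\eta\in(0,1)$ such that this ratio is at most $\gamma$ for all $t\leq\eta$. Then \eqref{eq_shearer} gives the first inequality. It also gives the second one with $K=1/f(1/\eta)$.
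\end{proof}

\section{The technique}

This section provides the tools shared by both parts of Theorem~\ref{thm_weighted}. We first show that a locally perfect bull-free graph is, apart from eight perfect sets, a triangle-free arrangement of perfect sets. Locally perfect bull-free graphs also play a central role in the work of Chudnovsky, Cook, Davies, and Oum~\cite{CCDO} on chromatic numbers.

\begin{lemma}\label{lemma_structure}
The vertex set of a locally perfect bull-free graph can be partitioned into possibly empty perfect sets $E_1,E_2,\ldots,E_8$ and the members of a tidy family $\cQ$ whose contact graph is triangle-free.
\end{lemma}
\begin{proof}
We prove a stronger statement. Let $G$ be a locally perfect bull-free graph and $\cP$ be a tidy family that partitions $V(G)$. We claim that there is a partition as in the lemma such that each member of $\cP$ is contained in a single part. Taking all singletons for $\cP$ then gives the lemma. We proceed by induction on $|\cP|$. If $|\cP|\leq8$, then the members of $\cP$ can serve as the sets $E_i$, so let $|\cP|>8$.

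If $H(\cP)$ is disconnected, then $G$ splits into two anti-complete sides, each a union of members of $\cP$. We apply induction to both sides, unite the two sets $E_i$ for each $i$, and unite the two tidy families. This gives the required partition.

Next, suppose that some $P\in\cP$ has at most five neighbours in $H(\cP)$. We apply induction to $G-P$ and $\cP\setminus\{P\}$. Each neighbour of $P$ lies in a single part of the resulting partition, so some $E_i$ is anti-complete to $P$. Then $E_i\cup P$ is perfect, and we add $P$ to $E_i$.

We may therefore assume that $H(\cP)$ is connected and has minimum degree at least six. Let $T$ be the trigraph on $\cP$ in which complete pairs are strong edges, anti-complete pairs are strong non-edges, and mixed pairs are switchable. As $\cP$ is tidy, $T$ is monogamous. Since the mixed pairs are disjoint, any choice of edges and non-edges for them can be realised by picking one vertex of $G$ from each member of $\cP$. Thus, $T$ is bull-free and Theorem~\ref{thm_decomposition} applies. Outcome (a) has been excluded.

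\medskip
\noindent\textit{Case 1: $T$ satisfies {\rm (b)}.}
\medskip

Let $\cQ=X$, and note that $H(\cQ)$ is triangle-free. For each $i$, the members of $K_i$ are perfect and pairwise complete, so their union is perfect. These $t$ unions are pairwise anti-complete. Together they form a perfect set, which we take as $E_1$.

\medskip
\noindent\textit{Case 2: $T$ satisfies {\rm (c)}.}
\medskip

As in Case~1, with complete and anti-complete exchanged, the members of $K_1\cup\ldots\cup K_t$ form one perfect set $E_1$. Let $X_0$ be a maximal subfamily of $X$ in which no two members are complete. Any three members of $X$ include a complete pair, so $|X_0|\leq2$. By maximality, each member of $X\setminus X_0$ is complete to a member of $X_0$, and we assign it to one such member. For $P\in X_0$, the sets assigned to $P$ lie in the neighbourhood of a vertex of $P$. Their union is thus perfect, and it stays perfect when we add $P$. Hence, the members of $X$ can be grouped into two perfect sets $E_2$ and $E_3$, and we let $\cQ=\emptyset$.

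\medskip
\noindent\textit{Case 3: $T$ satisfies {\rm (d)} or {\rm (e)}.}
\medskip

If (d) holds, then some vertex outside $A$ is strongly complete to $A$, because $H(\cP)$ is connected. If (e) holds, then each of $A$ and $B$ has a strongly complete vertex outside $A\cup B$. For $|A\cup B|>6$, this is part of (e). For $|A\cup B|\leq6$, it follows because the minimum degree gives each member of $A\cup B$ a neighbour in $H(\cP)$ outside $A\cup B$.

Consequently, the union of the members of $A$ lies in the neighbourhood of a vertex of $G$, and so it is perfect. In outcome (e), the same holds for $B$. We merge the members of $A$ into one set and, in outcome (e), the members of $B$ into another. A merged set can be mixed only to the other merged set. We thus obtain a tidy partition of $V(G)$ with fewer members, and the claim follows by induction.
\end{proof}

By Theorem~\ref{thm_CS}, a prime bull-free graph splits into a locally perfect graph and the complement of one. Applying Lemma~\ref{lemma_structure} to both parts would cost a factor of two. The next lemma avoids this loss, since one of the two parts always has small weight.

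\begin{lemma}\label{lemma_prime}
If $G$ is a prime bull-free graph with a weight function $m$, then one of $G$ and $\bar G$ has a tidy family $\cQ$ with triangle-free contact graph such that
$$m(G)\leq m(\cQ)+10\,\pi_m(G).$$
\end{lemma}
\begin{proof}
Let $V_1$ be the set of vertices $u$ for which $N(u)$ is perfect, and let $V_2=V(G)\setminus V_1$. By Theorem~\ref{thm_CS}, $M(v)$ is perfect for each $v\in V_2$. Every pair $(u,v)\in V_1\times V_2$ satisfies $v\in N(u)$ or $u\in M(v)$, and so
$$m(V_1)\,m(V_2)\leq\sum_{u\in V_1}m(u)\,m(N(u))+\sum_{v\in V_2}m(v)\,m(M(v))\leq\pi_m(G)\bigl(m(V_1)+m(V_2)\bigr).$$
It follows that $\min\{m(V_1),m(V_2)\}\leq2\pi_m(G)$. Both $G[V_1]$ and $\bar G[V_2]$ are locally perfect and bull-free, and we apply Lemma~\ref{lemma_structure} to the heavier of the two. Its eight perfect sets have total weight at most $8\pi_m(G)$, which proves the lemma.
\end{proof}

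We now choose the constants for the rest of the paper. Fix $\beta\in[1,4)$, and take $\gamma$, $\eta$, and $K$ from Lemma~\ref{lemma_shearer}. Choose $\theta\in(0,1]$ with $(1+\theta)^2\gamma<1$, and then $\delta\in(0,1/2]$ with
\begin{equation}\label{eq_delta}
(12+K+1/\theta)\sqrt\delta+(1+\theta)^2\gamma\leq1.
\end{equation}
Finally, choose $c\in(0,1/4]$ with
\begin{equation}\label{eq_c}
\delta^{-c}\leq7/5\qquad\text{and}\qquad2^c\leq1+\theta,
\end{equation}
and let $\varphi=\varphi_{\beta,c}$. The first of the following properties is what carries our inequalities through homogeneous sets.

\begin{observation}\label{obs_phi}
For all $s,t\in(0,1]$, we have $\varphi(st)\leq\varphi(s)\varphi(t)$ and $\varphi(t)\leq t^{2-c}$. Moreover, $\varphi(t)/t$ and $\varphi(t)$ are non-decreasing.
\end{observation}
\begin{proof}
The function $\lambda\mapsto\min\{c\lambda,\ln(1+\beta\lambda)\}$ on $[0,\infty)$ is concave and vanishes at $0$, so it is subadditive. Its value at $\lambda=\ln(1/t)$ is $\ln(\varphi(t)/t^2)$, which gives the first inequality. The second holds by definition. Together they imply
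$$\frac{\varphi(st)}{st}\leq s^{1-c}\,\frac{\varphi(t)}{t}\leq\frac{\varphi(t)}{t},$$
and the monotonicity follows.
\end{proof}

The last lemma of this section deals with a heavy vertex.

\begin{lemma}\label{lemma_heavy}
Let $G$ be a graph with weight functions $z$ and $m$ such that $\pi_z(G)\leq1$ and $m(v)\leq z(v)^{2-c}$ for each vertex $v$. Let $u$ be a vertex that maximises $z$, and let $\zeta=z(u)$. If $\zeta>\delta$, the set $N(u)$ is perfect, and $m(M(u))\leq(1-\zeta)^{2-c}$, then $m(G)\leq1$.
\end{lemma}
\begin{proof}
The set $N(u)\cup\{u\}$ is perfect, so $z(N(u))\leq1-\zeta$. In particular, $z(v)\leq\min\{\zeta,1-\zeta\}$ for each $v\in N(u)$. Splitting $V(G)$ into $\{u\}$, $N(u)$, and $M(u)$, we obtain
$$m(G)\leq\zeta^{2-c}+(1-\zeta)\min\{\zeta,1-\zeta\}^{1-c}+(1-\zeta)^{2-c}.$$
We use $c\leq1/4$ and $2^{-7/4}<3/10$.

If $\zeta\geq1/2$, then the right-hand side is at most $\zeta^{7/4}+2(1-\zeta)^{7/4}$. This is a convex function of $\zeta$ that is at most $1$ at $\zeta=1/2$ and at $\zeta=1$.

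If $\delta<\zeta<1/2$, then the right-hand side equals $\zeta^{1-c}+(1-\zeta)^{2-c}$. By~\eqref{eq_c}, it is at most $7\zeta/5+(1-\zeta)^{7/4}$. This is a convex function of $\zeta$ that is at most $1$ at $\zeta=0$ and at $\zeta=1/2$. In both cases, $m(G)\leq1$.
\end{proof}

\section{Cliques and independent sets}

Here we establish Theorem~\ref{thm_weighted}~(i), and then derive Theorem~\ref{thm_main}~(i) and (ii) from it.

\medskip

We prove Theorem~\ref{thm_weighted}~(i) by induction on the order of $G$. Let $\alpha_x(G)\leq1$ and $\omega_y(G)\leq1$. For each vertex $v$, let
$$z(v)=x(v)y(v)\qquad\text{and}\qquad m(v)=\varphi(x(v))\,\varphi(y(v)).$$
Our aim is $m(G)\leq1$. We have $\pi_z(G)\leq1$ by Lemma~\ref{lemma_perfect}, and $m(v)\leq z(v)^{2-c}$ by Observation~\ref{obs_phi}. The statement does not change if we replace $G$ by $\bar G$ and exchange $x$ and $y$.

Let $S$ be a non-empty proper subset of $V(G)$ with $\alpha_x(S)\leq a\leq1$ and $\omega_y(S)\leq b\leq1$. The induction hypothesis applies to $G[S]$ with the weights $x/a$ and $y/b$. By Observation~\ref{obs_phi},
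\begin{equation}\label{eq_scale1}
m(S)\leq\varphi(a)\varphi(b)\sum_{v\in S}\varphi\bigl(x(v)/a\bigr)\varphi\bigl(y(v)/b\bigr)\leq\varphi(a)\varphi(b).
\end{equation}

\medskip
\noindent\textit{Case 1: $G$ has a homogeneous set $S$.}
\medskip

Delete all vertices of $S$ but one, and give the remaining vertex the weights $\alpha_x(S)$ and $\omega_y(S)$. As $S$ is homogeneous, the smaller graph again satisfies the assumptions on $x$ and $y$. By~\eqref{eq_scale1}, the new value of $m$ at the remaining vertex is at least $m(S)$. Induction gives $m(G)\leq1$.

\medskip
\noindent\textit{Case 2: $G$ is prime and $z(v)>\delta$ for some vertex $v$.}
\medskip

Let $u$ maximise $z$, and let $\zeta=z(u)$. By Theorem~\ref{thm_CS} and symmetry, we may assume that $N(u)$ is perfect. We can add $u$ to every independent subset of $M(u)$, so $\alpha_x(M(u))\leq1-x(u)\leq1-\zeta$. If $M(u)$ is non-empty, then \eqref{eq_scale1} with $a=1-\zeta$ and $b=1$ gives $m(M(u))\leq(1-\zeta)^{2-c}$. This bound is trivial if $M(u)$ is empty. Lemma~\ref{lemma_heavy} now yields $m(G)\leq1$.

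\medskip
\noindent\textit{Case 3: $G$ is prime and $z(v)\leq\delta$ for each vertex $v$.}
\medskip

In this case, $m(v)\leq\sqrt\delta\,z(v)$ for each $v$, and so $\pi_m(G)\leq\sqrt\delta$. By Lemma~\ref{lemma_prime} and symmetry, we may assume that $G$ has a tidy family $\cQ$ such that $H=H(\cQ)$ is triangle-free and
$$m(G)\leq m(\cQ)+10\sqrt\delta.$$
For $Q\in\cQ$, let $a(Q)=\alpha_x(Q)$ and $b(Q)=\omega_y(Q)$. The members of an independent set of $H$ are pairwise anti-complete in $G$, so $a$ is a weight function of $H$ with $\alpha_a(H)\leq1$.

Each $Q\in\cQ$ is perfect, so $z(Q)\leq a(Q)b(Q)$ by Lemma~\ref{lemma_perfect}. This gives two estimates for $m(Q)$. The first is
\begin{equation}\label{eq_first}
m(Q)\leq\sqrt\delta\,z(Q)\leq\sqrt\delta\,a(Q).
\end{equation}
For the second, note that $x(v)\leq a(Q)$ and $y(v)\leq b(Q)$ for $v\in Q$. As $\varphi(t)/t$ is non-decreasing,
\begin{equation}\label{eq_second}
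m(Q)=\sum_{v\in Q}z(v)\,\frac{\varphi(x(v))}{x(v)}\,\frac{\varphi(y(v))}{y(v)}\leq\varphi(a(Q))\,\varphi(b(Q)).
\end{equation}
We split $\cQ$ into three subfamilies.

Let $\cQ_1$ consist of the members with $b(Q)>1/2$. No two of them are complete to each other, since $\omega_y(G)\leq1$. As $\cQ$ is tidy, $H[\cQ_1]$ has maximum degree at most $1$, and so $\cQ_1$ is the union of two independent sets of $H$. By~\eqref{eq_first}, $m(\cQ_1)\leq2\sqrt\delta$.

Let $\cQ_2$ consist of the members outside $\cQ_1$ with $a(Q)>\eta$. By~\eqref{eq_first} and Lemma~\ref{lemma_shearer}, $m(\cQ_2)\leq K\sqrt\delta$.

Let $\cQ_3$ consist of the remaining members. For $Q\in\cQ_3$, we have $\varphi(b(Q))\leq\varphi(1/2)\leq(1+\theta)/4$ by~\eqref{eq_c}. Hence, \eqref{eq_second} and Lemma~\ref{lemma_shearer} give
$$m(\cQ_3)\leq(1+\theta)\sum_{Q\in\cQ_3}\frac{a(Q)^2}{4}\left(1+\beta\ln\frac1{a(Q)}\right)\leq(1+\theta)\gamma.$$

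Altogether, $m(G)\leq(12+K)\sqrt\delta+(1+\theta)\gamma$, which is at most $1$ by~\eqref{eq_delta}. This proves Theorem~\ref{thm_weighted}~(i).

\medskip

We turn to Theorem~\ref{thm_main}~(i). Applying Theorem~\ref{thm_weighted}~(i) to the constant functions $x=1/a$ and $y=1/b$, we obtain
\begin{equation}\label{eq_upper}
n^\star(a,b)\leq\frac{a^2}{\min\{a^c,1+\beta\ln a\}}\cdot\frac{b^2}{\min\{b^c,1+\beta\ln b\}}.
\end{equation}
The first denominator is at least $c\ln a$ for all $a\geq2$, and at least $\beta\ln a$ for all large $a$. The same holds for the second with $b$ in place of $a$. As $\beta<4$ can be chosen arbitrarily close to $4$, both upper bounds follow.

For the lower bounds, we use the construction described in~\cite{Csurvey}. Let $F_1$ and $F_2$ be triangle-free graphs of orders $r(\lfloor a/2\rfloor)$ and $r(\lfloor b/2\rfloor)$ with $\alpha(F_1)\leq a/2$ and $\alpha(F_2)\leq b/2$. Let $G$ arise from $F_1$ by substituting $\bar F_2$ for every vertex. The bull is prime and both $F_1$ and $\bar F_2$ are bull-free, so $G$ is bull-free. Furthermore, $\alpha(G)=\alpha(F_1)\omega(F_2)\leq a$ and $\omega(G)=\omega(F_1)\alpha(F_2)\leq b$. Thus,
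$$n^\star(a,b)\geq r(\lfloor a/2\rfloor)\,r(\lfloor b/2\rfloor),$$
which includes the first two inequalities of~\eqref{eq_constructions}. Both lower bounds of Theorem~\ref{thm_main}~(i) now follow from~\eqref{eq_ramsey}.

\medskip

It remains to deduce Theorem~\ref{thm_main}~(ii). Let $t=h_{bull}(n)$. Then $n\leq n^\star(t,t)$, and so $t\geq n^{1/4}$ by~\eqref{eq_upper}. By part (i),
$$t^4\geq(16-o(1))\,n(\ln t)^2\geq(1-o(1))\,n(\ln n)^2,$$
which is the lower bound. For the upper bound, fix $\kappa>\sqrt2$ and let $s=\lceil\kappa\,n^{1/4}\sqrt{\ln n}\rceil$. By part (i), $n^\star(s,s)\geq(\kappa^4/4-o(1))\,n$, which is at least $n$ if $n$ is large. An $n$-vertex induced subgraph of an extremal graph then shows that $h_{bull}(n)\leq s$.

\section{Perfect induced subgraphs}

In this last section, we prove Theorem~\ref{thm_weighted}~(ii), Theorem~\ref{thm_main}~(iii), and Corollary~\ref{cor_cover}, in this order.

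\medskip

For Theorem~\ref{thm_weighted}~(ii), we again use induction on the order of $G$. Let $\pi_z(G)\leq1$ and $m(v)=\varphi(z(v))$ for each vertex $v$. We have to show that $m(G)\leq1$, and we are free to replace $G$ by $\bar G$. As in~\eqref{eq_scale1}, each non-empty proper subset $S$ of $V(G)$ satisfies
\begin{equation}\label{eq_scale2}
m(S)\leq\varphi(a)\qquad\text{whenever}\qquad\pi_z(S)\leq a\leq1.
\end{equation}

\medskip
\noindent\textit{Case 1: $G$ has a homogeneous set $S$.}
\medskip

Delete all vertices of $S$ but one, and give the remaining vertex the weight $\pi_z(S)$. In a perfect set of the smaller graph, we may replace this vertex by a heaviest perfect subset of $S$. The result is a perfect set of $G$ of the same weight. Hence, the smaller graph satisfies the assumption on $z$, and $m(G)\leq1$ follows from~\eqref{eq_scale2} and induction.

\medskip
\noindent\textit{Case 2: $G$ is prime and $z(v)>\delta$ for some vertex $v$.}
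\medskip

Let $u$ maximise $z$, and let $\zeta=z(u)$. By Theorem~\ref{thm_CS} and symmetry, we may assume that $N(u)$ is perfect. A perfect subset of $M(u)$ stays perfect when we add $u$, so $\pi_z(M(u))\leq1-\zeta$. By~\eqref{eq_scale2}, $m(M(u))\leq(1-\zeta)^{2-c}$, and Lemma~\ref{lemma_heavy} yields $m(G)\leq1$.

\medskip
\noindent\textit{Case 3: $G$ is prime and $z(v)\leq\delta$ for each vertex $v$.}
\medskip

As before, $m(v)\leq\sqrt\delta\,z(v)$ for each $v$. By Lemma~\ref{lemma_prime} and symmetry, we may assume that $G$ has a tidy family $\cQ$ such that $H=H(\cQ)$ is triangle-free and $m(G)\leq m(\cQ)+10\sqrt\delta$. The union of an independent set $\cI$ of $H$ is perfect, so $z(\cI)\leq1$ and $m(\cI)\leq\sqrt\delta$. To reach the right constant, we show that few disjoint independent sets of $H$ can weigh noticeably more than $1/2$.

Let $\cI_1,\cI_2,\ldots,\cI_k$ be a maximal collection of pairwise disjoint independent sets of $H$ with $z(\cI_j)>(1+\theta)/2$ for each $j$. We claim that $k\leq1+1/\theta$. For $2\leq j\leq k$, let $\mathcal{J}_j$ be the set of members of $\cI_1$ that are mixed to a member of $\cI_j$. The family $(\cI_1\setminus\mathcal{J}_j)\cup\cI_j$ contains no mixed pair and has a bipartite contact graph. Its union therefore induces a graph that arises from a bipartite graph by substituting perfect graphs for vertices, and so it is perfect. It follows that
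$$z(\mathcal{J}_j)\geq z(\cI_1)+z(\cI_j)-1>\theta.$$
As $\cQ$ is tidy, $\mathcal{J}_2,\ldots,\mathcal{J}_k$ are pairwise disjoint subsets of $\cI_1$. Thus, $(k-1)\theta\leq1$, as claimed.

Let $\cQ'=\cQ\setminus(\cI_1\cup\ldots\cup\cI_k)$. By the claim,
$$m(G)\leq m(\cQ')+(11+1/\theta)\sqrt\delta.$$
For $Q\in\cQ'$, let $w(Q)=2z(Q)/(1+\theta)$, and note that $w(Q)/2\leq z(Q)\leq w(Q)$. By the maximality of our collection, $\alpha_w(H[\cQ'])\leq1$, so Lemma~\ref{lemma_shearer} applies to $H[\cQ']$. The members with $w(Q)>\eta$ contribute at most $K\sqrt\delta$ to $m(\cQ')$. For any other member $Q$, the monotonicity of $\varphi(t)/t$ gives
$$m(Q)\leq\varphi(z(Q))\leq(1+\theta)^2\,\frac{w(Q)^2}{4}\left(1+\beta\ln\frac2{w(Q)}\right),$$
so these members contribute at most $(1+\theta)^2\gamma$. Altogether,
$$m(G)\leq(11+K+1/\theta)\sqrt\delta+(1+\theta)^2\gamma\leq1$$
by~\eqref{eq_delta}. This proves Theorem~\ref{thm_weighted}~(ii).

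\medskip

Next, we prove Theorem~\ref{thm_main}~(iii). Let $G$ be an $n$-vertex bull-free graph, and let $t=\pi(G)$. Theorem~\ref{thm_weighted}~(ii) with the constant function $z=1/t$ gives
$$t^2\geq n\cdot\min\{t^c,1+\beta\ln t\}.$$
In particular, $t\geq\sqrt n$. For large $n$, we obtain $t^2\geq\beta n\ln t\geq(\beta/2)\,n\ln n$. Letting $\beta$ tend to $4$ proves the lower bound.

A perfect induced subgraph of a triangle-free graph is bipartite. Hence, $p(n)\leq2s$ whenever $n\leq r(s)$, which includes the third inequality of~\eqref{eq_constructions}. Fix $\kappa>1$ and let $s=\lceil\kappa\sqrt{n\ln n}\rceil$. By~\eqref{eq_ramsey}, $r(s)\geq(\kappa^2-o(1))\,n$, and the upper bound follows.

\medskip

Finally, we derive Corollary~\ref{cor_cover}. Extremal graphs for $h_{bull}(n)$ and $p(n)$ need at least $n/h_{bull}(n)$ and $n/p(n)$ covering sets, respectively, which gives the lower bounds. For the upper bound on the cochromatic number, we repeatedly delete a largest clique or independent set. While between $2^{j-1}$ and $2^j$ vertices remain, each step deletes $\Omega(2^{j/4}\sqrt j)$ of them by Theorem~\ref{thm_main}~(ii). This phase thus takes $\mathcal{O}(2^{3j/4}/\sqrt j)$ steps, and summing over $1\leq j\leq\lceil\log_2n\rceil$ gives $\mathcal{O}(n^{3/4}/\sqrt{\ln n})$. The same argument with Theorem~\ref{thm_main}~(iii) shows that $\mathcal{O}(\sqrt{n/\ln n})$ perfect induced subgraphs suffice.

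\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. A note on Ramsey numbers. \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{APS} N.~Alon, J.~Pach, and J.~Solymosi. Ramsey-type theorems with forbidden subgraphs. \emph{Combinatorica} 21 (2001), 155--170.

\bibitem{Cbull} M.~Chudnovsky. The structure of bull-free graphs I---Three-edge-paths with centers and anticenters; II and III---A summary. \emph{J. Combin. Theory Ser. B} 102 (2012), 233--251 and 252--282.

\bibitem{Csurvey} M.~Chudnovsky. The Erd\H{o}s--Hajnal conjecture---a survey. \emph{J. Graph Theory} 75 (2014), 178--190. arXiv:1606.08827.

\bibitem{CCDO} M.~Chudnovsky, L.~Cook, J.~Davies, and S.~Oum. Reuniting $\chi$-boundedness with polynomial $\chi$-boundedness. arXiv:2310.11167.

\bibitem{CS} M.~Chudnovsky and S.~Safra. The Erd\H{o}s--Hajnal conjecture for bull-free graphs. \emph{J. Combin. Theory Ser. B} 98 (2008), 1301--1310.

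\bibitem{CSSS} M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl. Erd\H{o}s--Hajnal for graphs with no 5-hole. \emph{Proc. London Math. Soc.} 126 (2023), 997--1014.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal. Ramsey-type theorems. \emph{Discrete Appl. Math.} 25 (1989), 37--52.

\bibitem{HHKP} Z.~Hefty, P.~Horn, D.~King, and F.~Pfender. Improving $R(3,k)$ in just two bites. arXiv:2510.19718.

\bibitem{HZZ} S.~Huang, Y.~Zhou, and Y.~Zhou. The Erd\H{o}s--Hajnal property for paths. arXiv:2611.01963.

\bibitem{Kim} J.~H.~Kim. The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$. \emph{Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{L} L.~Lov\'asz. Normal hypergraphs and the perfect graph conjecture. \emph{Discrete Math.} 2 (1972), 253--267.

\bibitem{MS} A.~Martinsson and R.~Steiner. Local Shearer bound. arXiv:2501.00567.

\bibitem{N} T.~H.~Nguyen. Erd\H{o}s--Hajnal for excluding paths. arXiv:2610.24887.

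\bibitem{NSS} T.~Nguyen, A.~Scott, and P.~Seymour. Induced subgraph density. VII. The five-vertex path. arXiv:2312.15333.

\bibitem{Sh} J.~B.~Shearer. A note on the independence number of triangle-free graphs. \emph{Discrete Math.} 46 (1983), 83--87.

\bibitem{TTV} S.~Thomass\'e, N.~Trotignon, and K.~Vu\v{s}kovi\'c. A polynomial Turing-kernel for weighted independent set in bull-free graphs. \emph{Algorithmica} 77 (2017), 619--641. arXiv:1310.6205.

\end{thebibliography}

\end{document}
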